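\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dd}{\mathrm{d}}

\title{A Short Proof of the Wiener-Gamma Characterisation of\\
Cone-valued Generalised Gamma Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'erez-Abreu and Stelzer showed that the driftless generalised Gamma
convolutions on a finite dimensional cone are the laws of the integrals of
non-random functions against the jump measures of cone-valued Gamma processes.
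A short proof of this theorem is given. The asymptotic analysis of
integrability in the original argument is replaced by one exact identity, which
serves for both inclusions. The integrand is written explicitly in terms of the
L\'evy density, so that its measurability is immediate. Only the textbook
theorems of Bernstein and Campbell are needed.

\medskip\noindent
\emph{Keywords:} infinite divisibility; generalised Gamma convolution; cone;
Gamma process; Poisson random measure.

\noindent\emph{AMS subject classification:} 60E07; 60G51.
\end{abstract}

\section{Introduction}

Thorin's Generalised Gamma Convolutions (GGC) are the weak limits of finite
convolutions of Gamma distributions on $\R_+=[0,\infty)$; see Bondesson
\cite{Bo92}. Those without drift are known to be the laws of the Wiener-Gamma
integrals $\int_0^\infty h(s)\,\dd\gamma_s$, where $\gamma$ is the standard
Gamma process, $h\ge0$ and $\int_0^\infty\ln(1+h(s))\,\dd s<\infty$. An account
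is given by James, Roynette and Yor \cite[Proposition 1.1]{JRY08}.

The multivariate class was studied by Barndorff-Nielsen, Maejima and Sato
\cite{BMS06}, and later in connection with subordination in \cite{BKMS17} and
\cite{To25}. P\'erez-Abreu and Stelzer \cite{PAS12} introduced Gamma processes
in a cone $K$, for instance the positive semi-definite matrices, and extended
the Wiener-Gamma representation to this setting \cite[Theorem 4.5]{PAS12}.
Theirs is the only proof of the cone-valued theorem known to us. It constructs
the integral within the theory of Rajput and Rosi\'nski \cite{RaRo89}, and most
of its work goes into the existence criterion \cite[Proposition 4.2]{PAS12}.
There one passes to a family of Thorin measures, splits the resulting integrals
at $1/2$, and compares the pieces by means of bounds and asymptotics for the
exponential integral. A similar analysis appears in \cite[Section 2]{To25}. The
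integrand is then taken, direction by direction, from the one-dimensional
theory, and its joint measurability is left implicit.

The purpose of this paper is to give a simpler proof, based on two
observations. First, if a L\'evy measure is tested against $1-e^{-\|x\|}$
rather than $\min(1,\|x\|)$, then the two integrals whose finiteness has to be
compared are \emph{equal}. The exponential integral, the splitting and the
integrability conditions on Thorin measures all drop out. Second, the integrand
can be defined by a formula in the values of the L\'evy density. One double
integral then shows both that it is measurable and that it gives the right law.
Neither the one-dimensional representation theorem nor a version of Bernstein's
theorem with a measurable parameter is required.

The ingredients are classical. Frullani's integral and the exponential formula
for Poisson processes are used for one-dimensional GGC in
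\cite[Sections 1.1 and 1.2]{JRY08}, and the former also gives the transform of
the Gamma distributions in \cite{PAS12}. Inverting the distribution function of
the Thorin measure is the idea of \cite{JRY08} and \cite{PAS12} as well, and our
integrand agrees with theirs almost everywhere; for the same device with a
parameter see \cite[Lemma 3.22]{Ka02}. The series by which we express it is the
Phragm\'en--Doetsch inversion formula \cite[Section 2.3]{ABHN11}, whose short
proof is included.

Section \ref{sec:prelim} states the classical facts we use and fixes notation.
Section \ref{sec:ggc} recalls the definitions, computes the law of the integral
and proves the characterisation, Theorem \ref{th:main}. Section
\ref{sec:further} contains remarks and an example. In particular, the assumption
in \cite{PAS12} that the parameter $\beta$ be bounded away from zero can be
removed. Statement numbers and comparisons refer to the arXiv version of
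\cite{PAS12}.

\section{Preliminaries}\label{sec:prelim}

Basic notions concerning L\'evy processes are as in \cite{Sa99}.

\subsection{Three classical facts}

\emph{Frullani's integral.} For $a\ge0$ and $b>0$,
\begin{equation}\label{frullani}
\int_0^\infty(1-e^{-ar})\,\frac{e^{-br}}{r}\,\dd r
=\int_b^{a+b}\!\!\int_0^\infty e^{-tr}\,\dd r\,\dd t
=\ln\Big(1+\frac ab\Big).
\end{equation}

\noindent\emph{Bernstein's theorem} \cite[Theorem 1.4]{SSV12}. A function
$k:(0,\infty)\to\R_+$ is completely monotone, i.e.\ smooth with
$(-1)^nk^{(n)}\ge0$ for all $n\ge 0$, if and only if
$k(r)=\int_{\R_+}e^{-rt}\,G(\dd t)$, $r>0$, for some measure $G$ on $\R_+$.

\medskip
\noindent\emph{Campbell's theorem} \cite[Section 3.2]{Ki93}. Let $N$ be a
Poisson random measure with $\sigma$-finite intensity $m$, and let $g$ be a
measurable map into a finite dimensional Euclidean space with
$\int\min(1,\|g\|)\,\dd m<\infty$. Then the sum $\int g\,\dd N$ converges
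absolutely a.s.\ and, for every vector $\Theta$,
\begin{equation}\label{campbell}
\mathbb{E}\exp\Big(i\Big\langle\Theta,\int g\,\dd N\Big\rangle\Big)
=\exp\int\big(e^{i\langle\Theta,g\rangle}-1\big)\,\dd m .
\end{equation}
(This is the real-valued statement applied to $\|g\|$ and to
$\langle\Theta,g\rangle$.)

\subsection{Notation}

Throughout, $B$ is a finite dimensional Euclidean space with inner product
$\langle\cdot,\cdot\rangle$ and an arbitrary norm $\|\cdot\|$. The Borel set
$K\subseteq B$ is a convex cone with $K\cap(-K)=\{0\}$, and
$\bS=\{U\in K:\|U\|=1\}$. We put $\inf\emptyset=\infty$ and $e^{-\infty}=0$, as
well as $b/0=\infty$ and $b/\infty=0$ for $0<b<\infty$.

An infinitely divisible distribution $\mu$ on $K$ \emph{without drift} is one of
the form
\begin{equation}\label{LK}
\hat\mu(\Theta)=\exp\int\big(e^{i\langle\Theta,x\rangle}-1\big)\,\nu(\dd x),
\qquad\Theta\in B,
\end{equation}
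where the L\'evy measure $\nu$ is a measure on $K\setminus\{0\}$ which
integrates $\min(1,\|x\|)$. Since $1-e^{-t}\le\min(1,t)\le2(1-e^{-t})$ for
$t\ge0$, this last requirement is the same as
\begin{equation}\label{levy}
\int\big(1-e^{-\|x\|}\big)\,\nu(\dd x)<\infty .
\end{equation}
For a measure $\alpha$ on $\bS$ and a Borel function
$(U,r)\mapsto k_U(r)\in[0,\infty]$ on $\bS\times(0,\infty)$, write
\[
\nu_{\alpha,k}(E)=\int_{\bS}\int_0^\infty1_E(rU)\,\frac{k_U(r)}{r}\,\dd r\,
\alpha(\dd U),\qquad
c_k(U)=\int_0^\infty(1-e^{-r})\,\frac{k_U(r)}{r}\,\dd r .
\]
For $\nu=\nu_{\alpha,k}$ the integral in \eqref{levy} equals
$\int_{\bS}c_k\,\dd\alpha$.

\section{Generalised Gamma Convolutions on Cones}\label{sec:ggc}

\subsection{Definitions}

The objects in this subsection are those of \cite[Section 4]{PAS12}.

\begin{definition}\label{def:ggc}
A distribution $\mu$ of the form \eqref{LK} belongs to $GGC_0(K)$ if its L\'evy
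measure is $\nu_{\alpha,k}$, where $k_U(r)$ is Borel in $U$ and, for
$\alpha$-a.e.\ $U$, completely monotone in $r$.
\end{definition}

Setting $k_U=0$ on an $\alpha$-null Borel set, we may assume that every $k_U$ is
completely monotone, which makes $k$ jointly Borel, and that $c_k$ is finite
everywhere. We may also assume $\alpha$ finite: otherwise replace $(\alpha,k)$
by $(c_k\alpha,k/c_k)$, with $0/0=0$.

Let $\alpha$ be a finite measure on $\bS$ and $\beta:\bS\to(0,\infty)$ a Borel
function. The Gamma distribution $\Gamma_K(\alpha,\beta)$ is the case
$k_U(r)=e^{-\beta(U)r}$. By \eqref{frullani} and \eqref{levy} it exists exactly
when
\begin{equation}\label{gammaexists}
\int_{\bS}\ln\big(1+1/\beta(U)\big)\,\alpha(\dd U)<\infty,
\end{equation}
and so for every finite $\alpha$ if $\beta$ is bounded away from zero. The jumps
of the associated L\'evy process form a Poisson random measure $N$ on
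$\R_+\times(K\setminus\{0\})$. In the coordinates $(s,x)=(s,rU)$ its intensity
is $m=\dd s\,r^{-1}e^{-\beta(U)r}\,\dd r\,\alpha(\dd U)$.

A Borel function $h:\R_+\times\bS\to\R_+$ belongs to
$L(\Gamma_K(\alpha,\beta))$ if
\begin{equation}\label{L}
\int_{\bS}\int_0^\infty\ln\Big(1+\frac{h(s,U)}{\beta(U)}\Big)\,\dd s\,
\alpha(\dd U)<\infty,
\end{equation}
and its It\^o-Wiener-Gamma integral is
\begin{equation}\label{Yh}
Y^h=\int_0^\infty\!\!\int_K h\Big(s,\frac{x}{\|x\|}\Big)\,x\,N(\dd s,\dd x).
\end{equation}

\subsection{The law of an It\^o-Wiener-Gamma integral}

One substitution gives both the existence of $Y^h$ and its distribution.

\begin{proposition}\label{prop:law}
Assume \eqref{gammaexists}. For a Borel function $h:\R_+\times\bS\to\R_+$ put
\begin{equation}\label{kh}
k^h_U(r)=\int_0^\infty e^{-r\beta(U)/h(s,U)}\,\dd s,\qquad r>0 .
\end{equation}
Then, for every $U\in\bS$,
\begin{equation}\label{identity}
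c_{k^h}(U)=\int_0^\infty\ln\Big(1+\frac{h(s,U)}{\beta(U)}\Big)\,\dd s .
\end{equation}
If $h\in L(\Gamma_K(\alpha,\beta))$, then \eqref{Yh} converges absolutely a.s.,
and its law is given by \eqref{LK} with $\nu=\nu_{\alpha,k^h}$.
\end{proposition}

\begin{proof}
Let $f\ge0$ be a Borel function on $K$ with $f(0)=0$. Replacing $r$ by
$r/h(s,U)$ and using Tonelli's theorem, we get
\begin{equation}\label{subst}
\int_0^\infty\!\!\int_0^\infty f\big(h(s,U)\,rU\big)\,
\frac{e^{-\beta(U)r}}{r}\,\dd r\,\dd s
=\int_0^\infty f(rU)\,\frac{k^h_U(r)}{r}\,\dd r ;
\end{equation}
the $s$ with $h(s,U)=0$ contribute to neither side. For $f(x)=1-e^{-\|x\|}$
this is \eqref{identity}, by \eqref{frullani}.

Integrated against $\alpha$, \eqref{subst} says that $\nu_{\alpha,k^h}$ is the
image of $m$ under $g(s,x)=h(s,x/\|x\|)x$, restricted to $K\setminus\{0\}$.
By \eqref{identity}, condition \eqref{L} is precisely condition \eqref{levy} for
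this measure. Hence Campbell's theorem applies to $g$, and \eqref{campbell}
becomes \eqref{LK}.
\end{proof}

\subsection{Characterisation by Wiener-Gamma integrals}

It remains to solve the equation $k^h=k$ for $h$. This can be done explicitly.

\begin{lemma}\label{lem:inv}
Let $k_U(r)$ be Borel in $U\in\bS$, and let every $k_U$ be completely monotone
with $k_U(r)\to0$ as $r\to\infty$. For $z,s>0$ define
\begin{equation}\label{Fq}
F(z,U)=\lim_{n\to\infty}\sum_{j=1}^\infty\frac{(-1)^{j-1}}{j!}\,e^{jnz}\,k_U(jn),
\qquad q(s,U)=\inf\{z>0:F(z,U)>s\}.
\end{equation}
Then the limit exists, $q$ is a Borel function with values in $(0,\infty]$, and
\begin{equation}\label{kq}
k_U(r)=\int_0^\infty e^{-rq(s,U)}\,\dd s,\qquad r>0,\ U\in\bS .
\end{equation}
\end{lemma}

\begin{proof}
Fix $U$ and write $k_U(r)=\int e^{-rt}\,G(\dd t)$ by Bernstein's theorem. As
$k_U(jn)\le k_U(1)$, the series in \eqref{Fq} converges absolutely, and by
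Fubini's theorem it equals
\[
\int_{\R_+}\Big(1-\exp\big(-e^{n(z-t)}\big)\Big)\,G(\dd t).
\]
The integrand is at most $\min(1,e^{n(z-t)})\le e^{z-t}$, so dominated
convergence gives $F(z,U)=G([0,z))+(1-e^{-1})\,G(\{z\})$. Thus $F(\cdot,U)$ is
non-negative and non-decreasing, and
\begin{equation}\label{kF}
\int_0^\infty F(z,U)\,re^{-rz}\,\dd z
=\int_{\R_+}\int_t^\infty re^{-rz}\,\dd z\,G(\dd t)=k_U(r).
\end{equation}

By monotonicity, $\{z>0:F(z,U)>s\}$ is empty or a half-line starting at
$q(s,U)$. Therefore
\begin{equation}\label{halfline}
e^{-rq(s,U)}=\int_0^\infty1_{\{F(z,U)>s\}}\,re^{-rz}\,\dd z .
\end{equation}
The function $F$ is jointly Borel, being a pointwise limit of such functions, so
\eqref{halfline} shows that $q$ is jointly Borel. Integrating \eqref{halfline}
over $s>0$ and using \eqref{kF} gives \eqref{kq}. Finally, $q$ is non-decreasing
in $s$, so $se^{-rq(s,U)}\le k_U(r)\to0$ as $r\to\infty$, which forces
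$q(s,U)>0$.
\end{proof}

We can now prove the theorem of P\'erez-Abreu and Stelzer
\cite[Theorem 4.5]{PAS12}.

\begin{theorem}\label{th:main}
Fix a Borel function $\beta:\bS\to\R_+$ which is bounded away from zero. Then
\[
GGC_0(K)=\big\{\mathcal{L}(Y^h):\ \alpha\text{ a finite measure on }\bS,\
h\in L(\Gamma_K(\alpha,\beta))\big\}.
\]
\end{theorem}

\begin{proof}
Let $h\in L(\Gamma_K(\alpha,\beta))$. By Proposition \ref{prop:law}, $Y^h$ is
infinitely divisible without drift, its L\'evy measure is $\nu_{\alpha,k^h}$,
and $c_{k^h}(U)<\infty$ for $\alpha$-a.e.\ $U$. For such $U$ the non-increasing
function $k^h_U$ is finite on $(0,\infty)$. By \eqref{kh} it is a mixture of
exponentials, hence completely monotone. So $\mathcal{L}(Y^h)\in GGC_0(K)$.

Conversely, let $\mu\in GGC_0(K)$, with $(\alpha,k)$ chosen as after Definition
\ref{def:ggc}. Each $k_U$ decreases to $0$, because $c_k(U)<\infty$ while
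$\int_1^\infty\dd r/r=\infty$. Take $q$ from Lemma \ref{lem:inv} and set
\[
h(s,U)=\beta(U)/q(s,U)\quad(s>0),\qquad h(0,U)=0 .
\]
Then $k^h=k$ by \eqref{kq}. By \eqref{identity} the integral in \eqref{L} equals
$\int_{\bS}c_k\,\dd\alpha<\infty$, so $h\in L(\Gamma_K(\alpha,\beta))$, and
Proposition \ref{prop:law} gives $\mathcal{L}(Y^h)=\mu$.
\end{proof}

\section{Further Remarks and an Example}\label{sec:further}

\begin{remark}
a) We have read \eqref{Yh} as an absolutely convergent sum over the jumps. This
is the same random variable as the integral in the sense of \cite{RaRo89} used
in \cite{PAS12}. Indeed, approximate each coordinate $g^{(l)}$ of $g$ pointwise
by simple functions which are dominated by $|g^{(l)}|$ and vanish outside sets
of finite intensity. By dominated convergence, their $N$-integrals over any
Borel set converge a.s.\ to that of $g^{(l)}$, and the definition in
\cite{RaRo89} asks only for convergence in probability.

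b) The sum $Y^h$ lies in $K$ even if $K$ is not closed. Suppose that a
convergent series $y=\sum_nx_n$ with $x_n\in K$ were outside $K$. Separation in
the span $V$ of the $x_n$ would give a linear form $\ell\ne0$ on $V$ with
$\ell\ge0$ on $K\cap V$ and $\ell(y)\le0$. Then $\ell(x_n)=0$ for all $n$, a
contradiction.
\end{remark}

\begin{remark}
The lower bound on $\beta$ was used only to ensure \eqref{gammaexists}. For an
arbitrary Borel function $\beta:\bS\to(0,\infty)$, put
$w=1/(1+\ln(1+1/\beta))$. Replacing $(\alpha,k)$, with $\alpha$ finite, by
$(w\alpha,k/w)$ leaves $\nu_{\alpha,k}$ unchanged and makes \eqref{gammaexists}
true. Hence Theorem \ref{th:main} holds for every such $\beta$, with $\alpha$
ranging over the finite measures for which $\Gamma_K(\alpha,\beta)$ exists.
\end{remark}

\begin{example}
Let $\alpha$ be finite, $0<p<1$, and $k_U(r)=r^{-p}e^{-b(U)r}$ with a Borel
function $b:\bS\to\R_+$. This is a tempered stable law on $K$. Here
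$F(z,U)=\max(z-b(U),0)^p/\Gamma(1+p)$, and the integrand is
\[
h(s,U)=\frac{\beta(U)}{b(U)+\big(s\,\Gamma(1+p)\big)^{1/p}},\qquad s>0 .
\]
For $b=0$ one recovers the integrands of the stable laws noted in
\cite[Section 4.4]{PAS12}.
\end{example}

\end{document}
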